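\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Po}{\mathcal{P}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\Asso}{\mathsf{Asso}}
\newcommand{\rt}{\mathsf{r}}
\newcommand{\defn}[1]{\emph{#1}}
\DeclareMathOperator{\inv}{inv}

\title{$W$-Associahedra are In-Your-Face, One Polygon at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short uniform proof of N.~Williams's theorem that a geodesic between
two vertices of a $W$-associahedron stays in every face containing them.
Instead of constructing a projection, we slide paths downhill across
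two-dimensional faces. The argument needs neither sortable elements nor lattice
theory, and it also covers $W$-permutahedra.
\end{abstract}

\maketitle

\section{Introduction}

A shortest sequence of flips between two triangulations of a convex polygon
never removes a diagonal that they have in common. D.~Sleator, R.~Tarjan, and
W.~Thurston proved this in 1988~\cite{STT}. Their result says that the faces of
the type $A$ associahedron contain all geodesics between their vertices.
C.~Ceballos and V.~Pilaud obtained the same conclusion in the other classical
types~\cite{CP}, and N.~Williams proved it uniformly for all finite Coxeter
groups~\cite{Wil}.\footnote{Another uniform proof, by T.~Br\"ustle and
J.-F.~Marceau, is announced in~\cite{Wil}. We have not seen it.} Versions for
unpunctured surfaces and for cluster algebras were later given by T.~Br\"ustle
and J.~Zhang~\cite{BZ} and by C.~Fu, S.~Geng, and P.~Liu~\cite{FGL}.

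These proofs follow the plan of~\cite{STT}: one defines a projection of the
whole graph onto a face, and then checks what it does to every edge.
In~\cite{Wil}, this means passing from subword complexes to N.~Reading's
sortable elements, and invoking theorems on their joins, their cover
reflections, and the behavior of the map $\pi_\downarrow^c$ under parabolic
restriction.

In this note we do without the projection. Section~\ref{sec:property} gives an
elementary criterion that involves only the $2$-faces of a simple polytope. In
Section~\ref{sec:perm} we observe that the $W$-permutahedron satisfies it. In
Section~\ref{sec:assoc} we verify it for the $W$-associahedron
(Theorem~\ref{thm:main}), where it comes down to the fact that a root cannot
have coordinates of opposite signs. We quote just two facts about associahedra:
their realization as brick polytopes~\cite{PS}, and the rotation of their
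defining word~\cite{CLS}. Both are also starting points in~\cite{Wil}, from
which we borrow the idea of rotating a given facet into first position. Our way
of modifying paths is a form of peak reduction, a method that goes back to
J.~H.~C.~Whitehead~\cite{Whi}; moves across $2$-faces are familiar from the
study of monotone paths~\cite{AER}.

\section{The In-Your-Face Property}
\label{sec:property}

A \defn{path} in a convex polytope $\Po$ is a sequence of vertices, not
necessarily distinct, in which consecutive vertices are joined by an edge. Its
\defn{length} is its number of steps. A \defn{geodesic} is a shortest path
between its endpoints.

\begin{definition}[\cite{CP,Wil}]
The polytope $\Po$ is \defn{in-your-face}, or has the \defn{non-leaving-face
property}, if each geodesic lies in the smallest face that contains its
endpoints.
\end{definition}

Every proper face is an intersection of facets, so it is enough to show that a
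geodesic with both endpoints on a facet stays on that facet.

Fix a linear functional $h$, which we call the \defn{height}. An edge, or a step
along it, is \defn{level} if $h$ is constant on it. A $2$-face is \defn{pointed}
if it has a unique highest vertex. Recall that in a simple polytope, any two
edges at a vertex lie in a common $2$-face.

\begin{lemma}
\label{lem:slide}
Let $\Po$ be a simple polytope in which no pointed $2$-face has a level edge,
and let $f$ be the face on which $h$ is minimal. If two vertices of $f$ are
joined by a path with $\ell$ level steps, then they are joined by a path in $f$
of length at most $\ell$. In particular, no geodesic between them leaves $f$.
\end{lemma}

\begin{proof}
Consider the paths between the two vertices that have at most $\ell$ level
steps. Choose one whose maximal height $M$ is least and, subject to this, which
visits height $M$ as few times as possible. If $M$ is the height of $f$, then
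this path lies in $f$ and all its steps are level, as required.

Suppose instead that $M$ is larger. Let $y$ be the first vertex of the path at
height $M$, and let $x$ and $z$ be its predecessor and successor, so that
$h(x)<M$ and $h(z)\leq M$. We have $x\neq z$, since otherwise we could replace
$x,y,z$ by $x$. Let $g$ be the $2$-face containing the edges $xy$ and $yz$. By
convexity, each vertex of $g$ other than $y$ and $z$ has the form
\[
  y+a(x-y)+b(z-y) \qquad\text{with } a>0 \text{ and } b\geq 0,
\]
and so has height less than $M$.

Replace $x,y,z$ by the arc from $x$ to $z$ that goes the other way around $g$.
This does not increase the number of level steps:
\begin{itemize}
\item if $h(z)<M$, then $g$ is pointed, so the new arc has no level step;
\item if $h(z)=M$, then we have removed the level step $yz$, and the new arc has
at most one level step, because the convex polygon $g$ has at most one other
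edge parallel to $yz$.
\end{itemize}
The new path never rises above height $M$ and visits that height one time fewer,
contrary to our choice.

For the last assertion, note that a path that leaves $f$ has a step that is not
level, so its length exceeds $\ell$.
\end{proof}

\section{The Permutahedron}
\label{sec:perm}

Let $(W,S)$ be a finite Coxeter system of rank $n$, not necessarily irreducible
or crystallographic. It acts on a real vector space $V$ with a basis of
\defn{simple roots} $\{\alpha_s\}_{s\in S}$, and the \defn{roots} are the
vectors $w\alpha_s$ for $w\in W$ and $s\in S$. We write $h_s(x)$ for the
coefficient of $\alpha_s$ in $x\in V$. We will use the following textbook
facts~\cite{BB}.
\begin{itemize}
\item Each root is \defn{positive} (all its coordinates are $\geq 0$) or
\defn{negative} (all its coordinates are $\leq 0$).
\item Let $\inv(w)$ be the set of positive roots $\beta$ for which $w^{-1}\beta$
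is negative. If $u$ is the product of a prefix of a reduced word for $w$, then
$\inv(u)\subseteq\inv(w)$.
\item The \defn{longest element} $w_o$ is an involution. For $s\in S$, the
element $\overline{s}:=w_osw_o$ lies in $S$, and
$w_o\alpha_{\overline{s}}=-\alpha_s$.
\end{itemize}

The \defn{$W$-permutahedron} is the convex hull of the orbit of a point that
lies on no reflecting hyperplane. It is a simple polytope whose $2$-faces are
permutahedra of dihedral groups, and so are even-sided polygons with parallel
opposite edges.

\begin{theorem}[\cite{Wil}]
Every $W$-permutahedron is in-your-face.
\end{theorem}

\begin{proof}
Given a facet $f$, choose $h$ to be minimal exactly on $f$. A $2$-face with one
level edge has two. Then $h$ is maximal on that $2$-face along one of them, so
the $2$-face is not pointed. Lemma~\ref{lem:slide} applies.
\end{proof}

\section{The Associahedron}
\label{sec:assoc}

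We first recall a realization of the $W$-associahedron whose edges are parallel
to roots. We then rotate, which both brings any given facet to the bottom and
tells us which roots can occur in a pointed $2$-face.

\subsection{Subwords and Edge Directions}

Let $\mathsf{c}$ be a word that uses each element of $S$ exactly once, and let
$\mathsf{w_o(c)}$ be the lexicographically first subword of
$\mathsf{ccc}\cdots$ that is a reduced word for $w_o$. A \defn{cluster word} is
a word $\Q=q_1q_2\cdots q_m$ that agrees with some $\mathsf{c\,w_o(c)}$ up to
interchanging adjacent commuting letters. Thus $m-n$ is the length of $w_o$.

\begin{definition}[\cite{CLS}]
A \defn{cluster} of $\Q$ is a set $I$ of $n$ positions such that the letters in
the other positions have product $w_o$, and hence form a reduced word. For a
position $k$, let $\sigma(I,k)$ be the product, in order, of the letters $q_p$
with $p<k$ and $p\notin I$. For $i\in I$, define the root
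\[
  \rt(I,i):=\sigma(I,i)\,\alpha_{q_i}.
\]
\end{definition}

Interchanging adjacent commuting letters merely renames two positions. It does
not affect these roots, since $t\alpha_s=\alpha_s$ when $s\neq t$ commute.

By~\cite[Theorem~2.2]{CLS}, the clusters of $\Q$ are the maximal faces of the
cluster complex of $W$. A \defn{$W$-associahedron} is a simple polytope dual to
this complex. We use the following construction of V.~Pilaud and C.~Stump.

\begin{theorem}[{\cite[Theorem~1.6, Proposition~1.2, and Section~4]{PS}}]
\label{thm:brick}
For each cluster word $\Q$ there is a simple $n$-dimensional polytope
$\Asso(\Q)\subset V$, with one vertex $v_I$ for each cluster $I$ and one facet
$f_k$ for each position $k$, such that:
\begin{enumerate}
\item $v_I\in f_k$ if and only if $k\in I$; and
\item for $i\in I$, the edge that starts at $v_I$ and leaves $f_i$ points in the
direction $\rt(I,i)$.
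\end{enumerate}
\end{theorem}

Here $\Asso(\Q)$ is the negative of the brick polytope of $\Q$. The proof
in~\cite{PS} is direct, and does not use Cambrian lattices or fans.

\begin{lemma}
\label{lem:bottom}
Let $s=q_1$. Then $f_1$ is the face of $\Asso(\Q)$ on which $h_s$ is minimal.
Moreover, $h_s(\rt(I,i))=0$ whenever $1$ and $i$ are distinct elements of a
cluster $I$.
\end{lemma}

\begin{proof}
The first occurrences of the $n$ simple reflections form a cluster $I_0\ni 1$
with $\rt(I_0,i)=\alpha_{q_i}$ for all $i\in I_0$. Indeed, this is clear for
$\mathsf{c\,w_o(c)}$ and is preserved by commutations. At $v_{I_0}$, the edges
inside $f_1$ therefore point along the $\alpha_t$ with $t\neq s$, and the
remaining edge points along $\alpha_s$. This proves the first claim. The second
follows because the edge at $v_I$ that leaves $f_i$ stays in $f_1$.
\end{proof}

\subsection{Rotating the Associahedron}

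\begin{proposition}[{\cite[Sections~3 and~4]{CLS}}]
\label{prop:rotate}
If $q_1q_2\cdots q_m$ is a cluster word, then so is
$q_2\cdots q_m\overline{q_1}$.
\end{proposition}

By iteration, each position $j$ gives a cluster word
\[
  \Q^{j}:=q_j\cdots q_m\,\overline{q_1}\cdots\overline{q_{j-1}}.
\]
We let every letter keep its index from $\Q$, so that the first position of
$\Q^j$ is called $j$. We write $\rt^j$ for the roots computed in $\Q^j$.

\begin{lemma}
\label{lem:rotate}
The words $\Q$ and $\Q^j$ have the same clusters. If $I$ is a cluster and
$i\in I$ satisfies $i<j$, then $\rt^j(I,i)=-\sigma(I,j)^{-1}\,\rt(I,i)$.
\end{lemma}

\begin{proof}
Let $I$ be any set of $n$ positions. Let $u$ and $w$ be the products of the
letters outside $I$ in $q_1\cdots q_{j-1}$ and in $q_j\cdots q_m$, respectively.
The letters outside $I$ multiply to $uw$ in $\Q$ and to $w\,(w_ouw_o)$ in
$\Q^j$. Each of these products equals $w_o$ exactly when $w=u^{-1}w_o$. In that
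case $u=\sigma(I,j)$, and
\[
  \rt^j(I,i)
  =(u^{-1}w_o)\,\bigl(w_o\,\sigma(I,i)\,w_o\bigr)\,\alpha_{\overline{q_i}}
  =-u^{-1}\sigma(I,i)\,\alpha_{q_i}. \qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:signs}
Let $i<j$ be elements of a cluster $I$, and suppose that $\rt(I,i)$ is negative.
If $a\,\rt(I,i)+b\,\rt(I,j)$ is a root, where $a,b\in\mathbb{R}$, then
$ab\geq 0$.
\end{lemma}

\begin{proof}
Put $u=\sigma(I,j)$, $t=q_j$, and $\beta=u^{-1}\rt(I,i)$. Since $-\rt(I,i)$ is
positive and $\sigma(I,i)^{-1}$ sends it to $-\alpha_{q_i}$, we have
\[
  -\rt(I,i)\in\inv(\sigma(I,i))\subseteq\inv(u).
\]
Hence $\beta$ is a positive root. Also $\beta=-\rt^j(I,i)$ by
Lemma~\ref{lem:rotate}, so Lemma~\ref{lem:bottom} for the word $\Q^j$ gives
$h_t(\beta)=0$.

Applying $u^{-1}$ to the given root, we find that $a\beta+b\alpha_t$ is a root.
Its $\alpha_t$-coordinate is $b$, and one of its other coordinates is a positive
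multiple of $a$. So $a$ and $b$ do not have opposite signs.
\end{proof}

\begin{remark}
The fact behind Lemma~\ref{lem:signs} is known in other forms. Under the
dictionary in~\cite[Section~6]{PS}, the negative roots $\rt(I,i)$ correspond to
the cover reflections of a sortable element~\cite{RS}. Similarly, D.~Speyer and
H.~Thomas show that, in acyclic cluster algebras, distinct $c$-vectors of a seed
that have the same sign have nonpositive inner product~\cite{ST}. We use neither
result.
\end{remark}

\subsection{The Main Theorem}

\begin{theorem}[\cite{Wil}]
\label{thm:main}
For every finite Coxeter group $W$, the $W$-associahedron is in-your-face.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:rotate}, the polytopes $\Asso(\Q)$ and $\Asso(\Q^k)$ have the
same vertex--facet incidences, and hence the same graph and faces. As $k$ is the
first position of $\Q^k$, it suffices to treat the facet $f_1$ for an arbitrary
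cluster word $\Q$. We take $h=h_{q_1}$ as the height. By Lemma~\ref{lem:bottom},
it is minimal exactly on $f_1$.

Let $g$ be a pointed $2$-face with highest vertex $v_I$. The two edges of $g$ at
$v_I$ point along $\rt(I,i)$ and $\rt(I,j)$ for some $i<j$ in $I$. Both edges
descend, so
\[
  h(\rt(I,i))<0 \quad\text{and}\quad h(\rt(I,j))<0.
\]
In particular, $\rt(I,i)$ is a negative root. By Theorem~\ref{thm:brick}, any
edge of $g$ is parallel to a root, necessarily of the form
$a\,\rt(I,i)+b\,\rt(I,j)$ with $(a,b)\neq(0,0)$. Lemma~\ref{lem:signs} gives
$ab\geq0$, so $h$ does not vanish on this root. Thus $g$ has no level edge, and
Lemma~\ref{lem:slide} shows that no geodesic between vertices of $f_1$ leaves
$f_1$.
\end{proof}

\begin{example}
In type $A_2$, take $\Q=ststs$. Up to translation and scaling, $\Asso(\Q)$ is
the pentagon with the following vertices, in the coordinates $(h_s,h_t)$.
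\[
\begin{array}{c|ccccc}
I   & \{1,2\} & \{2,3\} & \{3,4\} & \{4,5\} & \{1,5\}\\ \hline
v_I & (0,0)   & (1,0)   & (2,1)   & (2,2)   & (0,2)
\end{array}
\]
For the height $h_s$, the level edge $f_1$ at the bottom is matched by the level
edge $f_4$ at the top. The edge $f_3$ is parallel to no other edge, so
Lemma~\ref{lem:slide} does not apply to it in this realization. This is why we
pass to $\Asso(\Q^3)$ to treat it.
\end{example}

\section{Final Remarks}

A path that leaves the lowest facet and returns to it has at least two steps
that are not level. Our proof therefore also gives the stronger property
considered in~\cite{CP}: a path that leaves a face containing its endpoints is
at least two steps longer than a geodesic.

The realization in Theorem~\ref{thm:brick} is available for all the root
independent words of~\cite{PS}, but Lemma~\ref{lem:signs} is not. For the word
$tssts$ in type $A_2$ and $I=\{3,5\}$, the two roots are $-\alpha_s-\alpha_t$
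and $-\alpha_t$, and their difference is a root.

Finally, N.~Williams ends~\cite{Wil} by suggesting that permutahedra and
associahedra should be instances of a more general statement.
Lemma~\ref{lem:slide} is one such statement, and it makes no reference to
Coxeter groups.

\end{document}
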